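\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Theta divisors and permutohedral varieties]{Theta divisors and the cohomology of permutohedral varieties}
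\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchstaber and Veselov found that the smooth theta divisor $\Theta^n$ and the permutohedral variety $X_\Pi^n$ have, up to a sign, the same two-parameter Todd genus. We lift this equality to an isomorphism. In an explicit degeneration the limit cohomology of $\Theta^n$ with coefficients in a rank one local system is $H^*(X_\Pi^n)$. The Hodge filtration corresponds to the degree, the monodromy to multiplication by divisors, and Serre duality to the intersection pairing. A fibre of the Gauss map tends to the spectrum of the ring $H^*(X_\Pi^n)$. Intersections of translated theta divisors correspond in the same way to the faces of the permutohedron. As an application we obtain an $S_{n+1}$-equivariant equality of genera. We show also that the original equality holds for no other Hirzebruch genus.
\end{abstract}

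\maketitle

\section{Introduction}

The zeros of the Riemann $\theta$-function on a general principally polarised abelian variety $A^{n+1}$ form a smooth variety of general type, the theta divisor $\Theta^n$ (see \cite{AM}). Its intersection with $k$ general translates is a smooth variety $\Theta_k^{n-k}$. The permutohedron $\Pi^n$ defines a smooth variety of a very different kind, the toric variety $X_\Pi^n$.

Buchstaber and Veselov \cite{BV} discovered that
\begin{equation}\label{BV}
\begin{gathered}
Td(\Theta_k^{n-k})=(-1)^{n-k}f_{n-k}(\Pi^n),\\
Td_{s,t}(\Theta^n)=h_{\Pi^n}(s,t)=(-1)^nTd_{s,t}(X_\Pi^n).
\end{gathered}
\end{equation}
Here $f_j$ counts the faces of dimension $j$, $h_{\Pi^n}$ is the $h$-polynomial, and $Td_{s,t}$ is the homogeneous form of the Hirzebruch $\chi_y$-genus, with $\chi_y=Td_{y,-1}$. Their proof compares generating functions. They also observed that $[X_\Pi^3]\neq-[\Theta^3]$ in complex cobordisms, and the coincidence \eqref{BV} remained unexplained.

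In this paper we show that \eqref{BV} comes from an isomorphism of cohomology groups, of the type familiar from mirror symmetry.

Put $g=n+1$. We consider the period matrices $\tau$ of size $g$ with {\it fixed row sums} $a_1,\dots,a_g$, and let the off-diagonal entries tend to infinity:
$$
q_{ij}=e^{-\pi\ii\tau_{ij}}\to0,\qquad 1\le i<j\le g.
$$
We assume that $\tau_0=a_1+\dots+a_g$ has positive imaginary part and that on the elliptic curve $E=\C/(\Z+\tau_0\Z)$
\begin{equation}\label{gen}
\sum_{i\in S}a_i\neq0\quad\text{for all }\ \emptyset\ne S\subsetneq\{1,\dots,g\}.
\end{equation}
For example, all the $a_i$ may be equal. The translates of $\Theta^n$ are taken by fixed general vectors of $\C^g$.

Let $L$ be the local system on $A^{n+1}=\C^g/(\Z^g+\tau\Z^g)$ with the character
\begin{equation}\label{char}
\mu+\tau\lambda\mapsto\eta_0^{\mu_1+\dots+\mu_g}\,\eta_1^{\lambda_1}\cdots\eta_g^{\lambda_g},\qquad|\eta_i|=1.
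\end{equation}
These are precisely the unitary characters which are trivial on the vanishing cycles. We say that $L$ is {\it non-trivial on $E$} if $(\eta_0,\eta_1\cdots\eta_g)\neq(1,1)$. Let $T_{ij}$ be the monodromy of $H^*(\Theta_k^{n-k},L)$ around $q_{ij}=0$. When these operators are unipotent, we write $H_{\lim}$ for the fibre at $q=0$ of Deligne's canonical extension, with its limit Hodge filtration $\Fil$ (see \cite{Del70,Sch}).

On the toric side, a face $F$ of $\Pi^n$ defines an invariant subvariety $X_F\subset X_\Pi^n$, and each root of $A_n$ defines a map $X_\Pi^n\to\C P^1$. We denote the classes of the fibres of these maps, and their restrictions to $X_F$, by $\omega_{ij}$.

Our main result is the following.

\begin{Theorem}\label{main}
Let $n\ge1$, $0\le k\le n$, $r=n-k$, and let $L$ be non-trivial on $E$. For small $q$ the cohomology $H^*(\Theta_k^{n-k},L)$ is concentrated in degree $r$ and the operators $T_{ij}$ are unipotent. There is an isomorphism
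$$
H^r_{\lim}(\Theta_k^{n-k},L)\cong\bigoplus_{\codim F=k}H^*(X_F,\C)
$$
under which
\begin{enumerate}
\item[(i)] $\Fil^p$ is the sum of the groups $H^{2j}(X_F,\C)$ with $j\le r-p$;
\item[(ii)] $\log T_{ij}$ is the multiplication by $\omega_{ij}$;
\item[(iii)] the Serre duality between the spaces $\gr_{\Fil}$ for $L$ and for $L^{-1}$ is the sum of the intersection pairings of the $X_F$, up to a non-zero factor for each face and a sign for each degree.
\end{enumerate}
In particular, $H^n_{\lim}(\Theta^n,L)\cong H^*(X_\Pi^n,\C)$.
\end{Theorem}

Both formulas \eqref{BV} follow by taking dimensions. For $k=0$ the condition on $L$ is also necessary (Proposition \ref{sharp}).

Our second result recovers the whole multiplication in $H^*(X_\Pi^n)$. Let $x=z_1+\dots+z_g$, where $z_i$ are the coordinates on $\C^g$.

\begin{Theorem}\label{ring}
The zero schemes of the holomorphic form $dx$ on $\Theta_k^{n-k}$ extend to a finite flat family near $q=0$, with the central fibre
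$$
\bigsqcup_{\codim F=k}\Spec H^*(X_F,\C).
$$
In particular, the fibre of the Gauss map $\Theta^n\to\C P^n$ over $(1:\dots:1)$ tends to $\Spec H^*(X_\Pi^n,\C)$.
\end{Theorem}

The two theorems are compatible: the isomorphism of Theorem \ref{main} is given by restriction to this scheme (Proposition \ref{restr}). This leads to an equivariant form of \eqref{BV}.

\begin{Theorem}\label{equiv}
Let $\tau$ commute with all permutation matrices and let $\Theta^n$ be smooth. Then in the representation ring of $S_{n+1}$
$$
\sum_j(-1)^j[H^j(\Theta^n,\Omega^p)]=(-1)^{n-p}\,[\sgn\otimes H^{2p}(X_\Pi^n,\C)].
$$
\end{Theorem}

Finally, within complex cobordisms the relation \eqref{BV} between the two varieties cannot be improved.

\begin{Theorem}\label{cob}
The classes $[X_\Pi^n]-(-1)^n[\Theta^n]$, $n\ge3$, are algebraically independent and generate the kernel of $Td_{s,t}:\Omega_U\otimes\Q\to\Q[s,t]$. Thus a Hirzebruch genus $\Phi$ with values in a $\Q$-algebra satisfies $\Phi(X_\Pi^n)=(-1)^n\Phi(\Theta^n)$ for all $n$ if and only if it factors through $Td_{s,t}$.
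\end{Theorem}

Apart from \cite{BV}, the closest earlier results known to us concern dimensions and characters. The Eulerian numbers appear as Hodge numbers of hypersurfaces in abelian varieties with twisted coefficients in the work of Lawrence and Sawin \cite{LS}. Stapledon \cite{Sta} related the characters of $H^*(X_\Pi^n)$ to the equivariant Ehrhart theory of the cube. Some Chern numbers of $X_\Pi^n$ are computed in \cite{Kuw,BV26}.

Mirror symmetry for hypersurfaces in abelian varieties has been studied through maximal degenerations, see \cite{AAK,Can}, and \cite{ACLL} for the ambient varieties. Our degeneration is not maximal: it keeps the curve $E$, which is what singles out $X_\Pi^n$. We use Mumford's construction \cite{Mum,AN}, logarithmic forms as in Steenbrink \cite{Ste}, and the complexes of Danilov and Ishida \cite{Dan,Oda}. The calculation is close in spirit to tropical homology \cite{IKMZ}, and Theorem \ref{ring} to Batyrev's presentation of toric quantum cohomology as a Jacobian ring \cite{Bat}. All our isomorphisms are over $\C$; we do not compare integral structures.

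The degeneration is described in Section 2 and the toric calculation in Section 3. Theorems \ref{main} and \ref{ring} are proved in Sections 4 and 5. The last two sections contain the applications and the optimality statements.

\section{Degeneration of theta divisors and alcoves of type $A$}

Let $\one=(1,\dots,1)$ and $M=\Z^g/\Z\one$. The letter $\alpha$ denotes a pair $i<j$, and $\alpha(m)=m_i-m_j$. The hyperplanes $\alpha(m)\in\Z$ cut $M_\R$ into alcoves, forming an $M$-invariant unimodular triangulation $\cT$ with vertex set $M$. A $k$-simplex containing $0$ has as its other vertices the indicator vectors $\one_{S_1},\dots,\one_{S_k}$ of a chain of proper non-empty subsets. Such simplices correspond to the faces $F$ of $\Pi^n$ of codimension $k$.

For a simplex $\rho$ let $M_\rho\subset\Z^g$ be the preimage of the lattice spanned by its edges, and let $N_\rho=\Z^g/M_\rho$. The simplices containing $\rho$ form a complete smooth fan $\Sigma_\rho$ in $N_\rho\otimes\R$. If $\rho\ni0$ corresponds to $F$, this is the fan of $X_F$.

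Let $\varphi_\alpha$ be the convex function on $M_\R$ which is affine on the alcoves and equals $\alpha(m)^2$ on $M$. Let $\varphi_{\alpha,\rho}(m)$ be its derivative in the direction $m$ at an interior point of $\rho$. For example, $\varphi_{\alpha,0}=|\alpha|$.

Write $\zeta^m=e^{2\pi\ii\,m\cdot z}$. In our parameters the $\theta$-function is
$$
\theta=\sum_{m\in\Z^g}e_m,\qquad e_m=\exp\Big(\pi\ii\sum_ia_im_i^2\Big)\,\zeta^m\prod_\alpha q_\alpha^{\alpha(m)^2}.
$$
Following Mumford \cite{Mum}, consider the toric variety $\cX$, locally of finite type, with the homogeneous coordinates $e_m$ over the affine $q$-space. It is covered by the charts $U_\rho$, whose coordinate rings are spanned by the monomials $\zeta^mq^c$ with $c_\alpha\ge\varphi_{\alpha,\rho}(m)$ for all $\alpha$. If no $q_\alpha$ vanishes, the fibre of $\cX$ is $(\C^*)^g$. The translations $z\mapsto z+\tau\lambda$, $\lambda\in\Z^g$, extend to $\cX$, since they send $e_m$ to $e_{m+\lambda}/e_\lambda$.

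\begin{prop}
Over a small polydisc $\Delta$ the group $\Z^g$ acts on $\cX$ freely and properly. The quotient $\cA$ is proper over $\Delta$, and $\theta(z+b)$ defines a Cartier divisor in $\cA$ for every $b\in\C^g$.
\end{prop}

\begin{proof}
Every $m\in\Z^g$ is a multiple of $\one$ plus a non-negative integer combination of the vectors $\one_S$ of one chain, and each $|\alpha|$ is additive on such a combination. Hence the coordinate ring of $U_0$ is generated by $q_\alpha$, $e_{\one_S}$ and $e_{\pm\one}$. On a compact subset of $U_0$ on which all $|q_\alpha|\le\varepsilon$ we obtain
$$
|e_m|\le C^{|m|}\exp\Big(-\pi\sum_i\operatorname{Im}a_i\,m_i^2\Big)\,\varepsilon^{\sum_\alpha(\alpha(m)^2-|\alpha(m)|)}.
$$
Since $\operatorname{Im}\tau_0>0$, for small $\varepsilon$ the right hand side has Gaussian decay in $m$. So the series converge. Moreover, $\max_m|e_m|$ is attained, and locally only finitely many $m$ can attain it.

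It follows that the translates of the set $K=\{|e_m|\le1\text{ for all }m\}\subset U_0$ form a locally finite cover of $\cX$ over $\Delta$. The set $K$ is proper over $\Delta$, because the generators are bounded on it. Therefore the action and the map $\cA\to\Delta$ are proper. The stabilisers are finite, hence trivial.
\end{proof}

The function $e^{2\pi\ii x}$ is invertible on $\cX$, so the character \eqref{char} defines a local system $L$ on the whole of $\cA$. We will use the $M$-covering $\cX/\Z\one$ of $\cA$. On it $x$ is a well-defined map to $E$, and $L$ is the pull-back of the local system on $E$ with the monodromies $\eta_0$ and $\eta_1\cdots\eta_g$.

The central fibre of this covering has one closed stratum $P_\sigma$ for each simplex $\sigma$. It is given by $e_m=0$ for all $m$ not lying over the vertices of $\sigma$. If $\dim\sigma=d$, then $P_\sigma$ is a $\C P^d$-bundle over $E$, and the translations by $\C^g$ act transitively on its open part $P^\circ_\sigma$. Choosing lifts $m^{(0)},\dots,m^{(d)}\in\Z^g$ of the vertices and summing over the cosets of $\Z\one$, we find
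\begin{equation}\label{lin}
\theta|_{P_\sigma}=\sum_{i=0}^d e_{m^{(i)}}\,\vartheta(x+a\cdot m^{(i)}),
\end{equation}
where $\vartheta$ is the theta function of $E$, which has one simple zero on $E$.

Choose a complement of $M_\rho$ in $\Z^g$ and identify it with $N_\rho$. Then
\begin{equation}\label{prod}
U_\rho=C_\rho\times(\C^*)^{\dim\rho+1},
\end{equation}
where the coordinate ring of $C_\rho$ is spanned by the monomials of $U_\rho$ with $m\in N_\rho$. This ring is free over $\C[q]$. Its quotient by all the $q_\alpha$ is the Stanley--Reisner ring of $\Sigma_\rho$, with the generators
$$
u_v=\zeta^v\prod_\alpha q_\alpha^{\varphi_{\alpha,\rho}(v)},
$$
where $v$ runs over the primitive vectors of the rays.

Let $b_0=0$, let $b_1,\dots,b_k\in\C^g$ be general, and define $\cY\subset\cA$ by the equations $\theta(z+b_l)=0$, $0\le l\le k$. Let $Y$ be the central fibre of $\pi:\cY\to\Delta$. Let $Y_\sigma\subset P_\sigma$ be defined by the same equations. We shrink $\Delta$ whenever necessary.

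\begin{prop}\label{strata}
Near a point of $P^\circ_\rho$ the space $\cY$ is isomorphic over $\Delta$ to an open subset of $C_\rho\times\C^{\dim\rho-k}$. In particular, $\pi$ is flat, and its fibres over the points with all $q_\alpha\ne0$ are smooth varieties $\Theta_k^{n-k}$. Moreover,
\begin{enumerate}
\item[(a)] $Y_\sigma$ is empty if $\dim\sigma<k$;
\item[(b)] $Y_\sigma$ consists of $k+1$ reduced points if $\dim\sigma=k$;
\item[(c)] $Y_\sigma$ is a projective bundle over $E$ of total dimension $\dim\sigma-k$ if $\dim\sigma>k$. The $Y_\rho$ for the facets $\rho$ of $\sigma$ form a simple normal crossing divisor in it.
\end{enumerate}
\end{prop}

\begin{proof}
Two vertices of a simplex differ by $\one_S$ for some proper non-empty $S$. By \eqref{gen} the coefficients $\vartheta(x+a\cdot m^{(i)})$ in \eqref{lin} have distinct zeros. Hence $\theta$ cuts out a smooth reduced divisor in $P^\circ_\sigma$. By Sard's theorem its general translates meet transversally in $P_\sigma^\circ$. There are finitely many $\sigma$ modulo $M$, so this holds for all $\sigma$ at once.

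The implicit function theorem, applied along the second factor of \eqref{prod}, gives the local form of $\cY$. By properness these local charts cover $\cY$ once $\Delta$ is small. We also get (a), the smoothness and the dimension of $Y_\sigma$, and the normal crossing property.

By \eqref{lin}, $\theta$ is a section of $\cO(1)$ on the projectivisation of a sum of $d+1$ line bundles of degree one, where $d=\dim\sigma$. The top self-intersection of $\cO(1)$ is $d+1$, which proves (b).

If $d>k$, the fibres of $Y_\sigma\to E$ are linear subspaces of dimension at least $d-k-1\ge0$. So $Y_\sigma$ is connected, and being smooth it is irreducible. The fibres are proper subvarieties, so they all have dimension exactly $d-k-1$. Thus the $k+1$ linear equations have constant rank, and (c) follows.
\end{proof}

We call the points in (b), and their images in $Y$, the {\it special points}. For a special point $y\in Y_\rho$ we write $N_y=N_\rho$, $\Sigma_y=\Sigma_\rho$, and $X_y$ for the toric variety of this fan. Each $M$-orbit of $k$-simplices gives $k+1$ special points of $Y$ and contains $k+1$ simplices passing through $0$. We can therefore fix a bijection between the special points $y\in Y$ and the faces $F$ of codimension $k$, such that $X_y=X_F$.

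For $n=1$, $k=0$ the curve $Y$ is $E$ with two points identified. For $n=2$, $k=0$ the surface $Y$ is glued from two ruled surfaces over $E$. At its only special point six sheets meet cyclically, in the pattern of the fan of the del Pezzo surface $X_\Pi^2$.

\section{Cohomology of toric varieties and Koszul complexes}

Here we recall a calculation going back to Danilov and Ishida (see \cite[\S12]{Dan}, \cite[Ch.~3]{Oda}), and prove it in the form that we need.

Let $\Sigma$ be the fan of a smooth projective toric variety $X$ of dimension $r$, with lattice $N$ and invariant divisors $D_v$. Let $R$ be its Stanley--Reisner ring in the variables $w_v$. For a cone $c$ put $R_c=\C[w_v:v\in c]$. The restriction maps with incidence signs give an exact sequence
\begin{equation}\label{res}
0\to R\to R^0\to\dots\to R^r\to0,\qquad R^j=\bigoplus_{\dim c=r-j}R_c.
\end{equation}
Indeed, a monomial supported on a cone $c_0$ contributes to $R^\bullet$ the augmented chain complex of the link of $c_0$, which is a sphere.

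Consider the element
$$
\xi=\sum_vw_v\otimes v\in R\otimes N.
$$
We use the following standard facts \cite[\S10]{Dan}: the $r$ components of $\xi$ form a regular sequence in $R$, and $R/(\xi)=H^*(X,\C)$ with $w_v\mapsto[D_v]$.

For a cone $c$ with the generators $v_1,\dots,v_l$ put
$$
I^p_c=v_1\wedge\dots\wedge v_l\wedge\ext^{p-l}N_\C\subset\ext^pN_\C.
$$
The inclusions with incidence signs make $I^{p,j}=\bigoplus_{\dim c=r-j}I_c^p$ into a complex $I^p$, graded by $j$.

Let $\psi$ be a function which is linear on the cones. Replacing $N$ by $N\oplus\Z$ and $v$ by $(v,\psi(v))$, we obtain complexes $\hat I^p$ and exact sequences
\begin{equation}\label{Ihat}
0\to I^{p-1}\to\hat I^p\to I^p\to0.
\end{equation}

\begin{prop}\label{toric}
The complex $I^p$ has cohomology only in degree $r-p$, and there is an isomorphism
$$
\kappa:H^{r-p}(I^p)\to H^{2(r-p)}(X,\C)\otimes\ext^rN.
$$
Up to a sign depending only on the degree, $\kappa$ takes the connecting homomorphism of \eqref{Ihat} to the multiplication by $\sum_v\psi(v)[D_v]$.
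\end{prop}

\begin{proof}
Let $B$ be the total complex of $R^\bullet\otimes\ext^\bullet N$, whose second differential is $\xi\wedge$. By \eqref{res} it is quasi-isomorphic to the Koszul complex $(R\otimes\ext^\bullet N,\xi\wedge)$. So its only cohomology is $H^*(X,\C)\otimes\ext^rN$, in degree $r$.

On the other hand, complete the generators of a cone $c$ to a basis of $N$. We see that the cohomology of $(R_c\otimes\ext^\bullet N,\xi\wedge)$ is $\bigoplus_pI^p_c$, represented by forms with constant coefficients. Hence the inclusion $\bigoplus_pI^p\subset B$ is a quasi-isomorphism.

Define the {\it weight} of an element of $B$ as its degree in $w$ minus its exterior degree. Both differentials preserve it. The complex $I^p$ has weight $-p$, and $H^{2j}(X,\C)\otimes\ext^rN$ has weight $j-r$. This gives $\kappa$.

The same inclusion for $\hat I$ maps \eqref{Ihat} to the analogous exact sequence for the element $\sum w_v\otimes(v,\psi(v))$. The Koszul complex of this element is the shifted cone of the multiplication by $\sum\psi(v)w_v$ on the Koszul complex of $\xi$. This identifies the connecting homomorphism.
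\end{proof}

On $X_\Pi^n$, whose rays are the vectors $\one_S$, we have
\begin{equation}\label{omega}
\omega_{ij}=\sum_{i\in S,\,j\notin S}[D_S]=\sum_{j\in S,\,i\notin S}[D_S].
\end{equation}
So the function $|\alpha|$ defines the class $2\omega_\alpha$. The function $\varphi_{\alpha,\rho}$ for $\rho\ni0$ defines the restriction of $2\omega_\alpha$ to the corresponding $X_F$. Translating $\rho$ changes this function by a linear one, and so does not change the class.

\section{The limit cohomology of theta divisors}

From now on $r=n-k$. In Sections 4--6 we assume that $L$ is non-trivial on $E$.

The logarithmic 1-forms on $\cX$ form the free module generated by the logarithmic differentials of the monomials. This sheaf descends to $\cA$. Restrict it to $\cY$ and divide by the differentials of the $k+1$ equations. Dividing further by all the forms $dq_\beta/q_\beta$, we get the sheaf $\Omega$ of relative forms. Fixing $\alpha$ and dividing only by those with $\beta\ne\alpha$, we get a sheaf $\hat\Omega$.

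By Proposition \ref{strata} these sheaves are locally free of ranks $r$ and $r+1$, and on the smooth fibres $\Omega$ is the cotangent bundle. Near a special point $y\in Y_\rho$ they are $\cO\otimes N_y$ and $\cO\otimes(N_y\oplus\Z)$, and $du_v/u_v$ equals $v$ and $(v,\varphi_{\alpha,\rho}(v))$ respectively. Their exterior powers form an exact sequence of de Rham complexes
\begin{equation}\label{GM}
0\to\Omega^{\bullet-1}\otimes L\xrightarrow{\ dq_\alpha/q_\alpha\ }\hat\Omega^\bullet\otimes L\to\Omega^\bullet\otimes L\to0.
\end{equation}
The ideals of $Y$ and of the $Y_\sigma$ are generated by monomials, so these complexes can be restricted to them.

The following lemma is the key step.

\begin{lemma}\label{key}
Let $\cE$ be $\Omega$ or $\hat\Omega$, and let $\dim Y_\sigma=l\ge0$. Then
$$
H^j(Y_\sigma,\ext^p\cE\otimes L)=0\quad\text{for }j>0.
$$
Evaluation at the special points is an isomorphism
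$$
H^0(Y_\sigma,\ext^p\cE\otimes L)\cong\bigoplus_{y\in Y_\sigma}\Big(\frac{du_{v_1}}{u_{v_1}}\wedge\dots\wedge\frac{du_{v_l}}{u_{v_l}}\wedge\ext^{p-l}\cE_y\Big)\otimes L_y,
$$
where $v_1,\dots,v_l$ generate the cone of $\sigma$ in $\Sigma_y$ and $\cE_y$ is the fibre at $y$. The operators $d$ and $dx\wedge$ vanish on these spaces of sections.
\end{lemma}

\begin{proof}
On $P_\sigma$ the ambient bundle of logarithmic forms is trivial. It contains $\Omega^1_{P_\sigma}(\log)$ as the constant subbundle spanned by the exponents of the monomials invertible on $P_\sigma^\circ$. The other regular monomials vanish on $P_\sigma$ together with their differentials. So the differentials of the equations lie in this subbundle, and we have an exact sequence
$$
0\to\Omega^1_{Y_\sigma}(\log)\to\cE|_{Y_\sigma}\to\cO\otimes W\to0
$$
with a constant vector space $W$. Hence $\ext^p\cE|_{Y_\sigma}$ has a filtration with the quotients $\Omega^b_{Y_\sigma}(\log)\otimes\ext^{p-b}W$, $0\le b\le l$. The term with $b=l$ is a subbundle.

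By Deligne \cite[3.1.5]{Del71}, the sheaf $\Omega^b_{Y_\sigma}(\log)$ has a filtration whose quotients are identified by the residue maps with
$$
\bigoplus_\rho\Omega^{b-i}_{Y_\rho},\qquad0\le i\le b,
$$
where $\rho$ runs over the faces of $\sigma$ of codimension $i$. If $i<l$, then $Y_\rho$ is a projective bundle over $E$. A non-trivial unitary local system on $E$ defines a non-trivial line bundle of degree zero, which has no cohomology. By the projective bundle formula, $\Omega^{b-i}_{Y_\rho}\otimes L$ has no cohomology either.

Only the term with $i=b=l$ is left. It is supported at the special points, and the residue of a top logarithmic form at such a point is its value in the frame $\bigwedge du_v/u_v$. This proves the first two claims.

The maximal ideal of a special point $y$ is generated by monomials, so the logarithmic differential of any local function vanishes at $y$. Since the frames are closed, $ds$ and $dx\wedge s$ vanish at all special points for every section $s$. Evaluation is injective, so they are zero.
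\end{proof}

By Proposition \ref{strata} and \eqref{res}, the sheaf $\cO_Y$ has the resolution
\begin{equation}\label{resY}
0\to\cO_Y\to\bigoplus_{\dim\sigma=n}\cO_{Y_\sigma}\to\bigoplus_{\dim\sigma=n-1}\cO_{Y_\sigma}\to\dots\to\bigoplus_{\dim\sigma=k}\cO_{Y_\sigma}\to0.
\end{equation}
Here the sums are over the simplices modulo $M$, and the terms are pushed forward under the finite maps $Y_\sigma\to Y$.

Tensor \eqref{resY} with $\Omega^p\otimes L$. By Lemma \ref{key} the terms have no higher cohomology. Evaluation commutes with restriction, so the complex of global sections is
\begin{equation}\label{sum}
\bigoplus_{y\in Y}I^p(\Sigma_y)\otimes L_y,
\end{equation}
where the sum is over the special points. For $\hat\Omega$ we get in the same way the complexes $\hat I^p$ with $\psi=\varphi_{\alpha,\rho}$.

Choose generators of the lines $\ext^rN_y\otimes L_y$. Since $d$ vanishes on \eqref{sum}, Proposition \ref{toric} and the remark after \eqref{omega} give the following result.

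\begin{prop}\label{central}
The groups $H^j(Y,\Omega^p\otimes L)$ vanish unless $j+p=r$, and
$$
\HH^r(Y,\Omega^\bullet\otimes L)=\bigoplus_jH^j(Y,\Omega^{r-j}\otimes L)\ \overset{\kappa}{\cong}\ \bigoplus_j\bigoplus_yH^{2j}(X_y,\C).
$$
The connecting homomorphism of \eqref{GM} on $Y$ is the multiplication by $\pm2\omega_\alpha$, where the sign depends only on $j$.
\end{prop}

We can now prove Theorem \ref{main}, except for part (iii).

The map $\pi$ is proper and flat, and $\Omega^p\otimes L$ has cohomology on $Y$ in the single degree $r-p$. By Grauert's base change theorem \cite[Ch.~III]{BS}, near $0$ the sheaf $R^j\pi_*(\Omega^p\otimes L)$ is zero for $j\ne r-p$, while for $j=r-p$ it is locally free and commutes with base change. So the Hodge spectral sequence degenerates. The only non-zero direct image of the de Rham complex is the vector bundle
$$
\cH=R^r\pi_*(\Omega^\bullet\otimes L).
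$$
It is filtered by subbundles, and its fibre at $0$ is $\HH^r(Y,\Omega^\bullet\otimes L)$. Where all $q_\alpha\neq0$, its fibres are $H^r(\Theta_k^{n-k},L)$ with the Hodge filtration.

By Katz and Oda \cite{KO}, the connecting homomorphism of \eqref{GM} on $\cH$ is the Gauss--Manin derivative along $q_\alpha\partial/\partial q_\alpha$. Thus the connection has logarithmic poles on $\cH$, and its residues at $0$ are the connecting homomorphisms on $Y$. By Proposition \ref{central} they are nilpotent. Hence $\cH$ is the canonical extension, the $T_\alpha$ are unipotent, and $\log T_\alpha$ is $-2\pi\ii$ times the residue \cite[Ch.~II]{Del70}.

This proves (i), and shows that $\log T_\alpha$ is the multiplication by $\pm4\pi\ii\,\omega_\alpha$. Multiplying $\kappa$ in degree $2j$ by $\pm(4\pi\ii)^{-j}$, we get (ii).

Any positive combination of all the classes $\omega_\alpha$ is ample. By the hard Lefschetz theorem the monodromy weight filtration is therefore
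$$
W_{2p}=W_{2p+1}=\bigoplus_F\bigoplus_{j\ge r-p}H^{2j}(X_F,\C).
$$
So the limit mixed Hodge structure is of Hodge--Tate type.

\section{The Gauss map and the cohomology ring}

Let $\mathcal Z\subset\cY$ be the zero scheme of the section $dx$ of $\Omega$, and let $Z$ be its central fibre. For $k=0$ the form $dx$ vanishes on $\Theta^n$ where $d\theta$ is proportional to $dx$. So in this case $\mathcal Z$ extends the family of fibres of the Gauss map over $(1:\dots:1)$.

\begin{proof}[Proof of Theorem \ref{ring}]
If $\dim\sigma>k$, then $x:Y_\sigma\to E$ is a submersion. So $dx$ does not vanish on the open stratum of $Y_\sigma$, and $Z$ is supported at the special points.

The completed local ring of $Y$ at a special point $y$ is the completed Stanley--Reisner ring of $\Sigma_y$ in the variables $u_v$. The operators $u_v\partial/\partial u_v$ act on this ring, and
$$
dx=\sum_vw_v\otimes v,\qquad w_v=u_v\frac{\partial x}{\partial u_v}.
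$$
The $u_v$-axis is a branch of a curve $Y_\sigma$ with $\dim\sigma=k+1$. By Proposition \ref{strata}(c) the map $x$ is an isomorphism of this curve onto $E$. Hence $w_v$ is $u_v$ times a unit, and $u_v\mapsto w_v$ is an automorphism of the completed ring.

In the coordinates $w_v$ the form $dx$ is exactly the element $\xi$ of Section 3. Therefore
\begin{equation}\label{OZ}
\cO_{Z,y}\cong H^*(X_y,\C),\qquad w_v\mapsto[D_v].
\end{equation}
The $r$ equations of $\mathcal Z$ form a regular sequence on the central fibre of the flat family $\cY$, so $\mathcal Z$ is flat near $0$. It is proper with finite central fibre, hence finite near $0$.
\end{proof}

We now relate \eqref{OZ} to $\kappa$. Since $dx$ is a regular section on $Y$, the complex $\cK=(\Omega^\bullet\otimes L,\,dx\wedge)$ has only one cohomology sheaf, namely $(\Omega^r\otimes L)|_Z$ in degree $r$. So
$$
V=\HH^r(Y,\cK)=H^0(Z,\Omega^r\otimes L)
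$$
is a free module of rank one over $\cO(Z)$.

The space $V$ has two natural filtrations. One is given by the powers of the nilradical $\m$ of $\cO(Z)$. The other is the filtration $\Fil$ by the degree of forms, for which $\gr^p_\Fil V=H^{r-p}(Y,\Omega^p\otimes L)$ by Proposition \ref{central}.

\begin{prop}\label{restr}
These filtrations are opposite: $V=\Fil^{r-j}V\oplus\m^{j+1}V$. The resulting isomorphism
$$
H^j(Y,\Omega^{r-j}\otimes L)\cong\m^jV/\m^{j+1}V=\bigoplus_yH^{2j}(X_y,\C)\otimes\ext^rN_y\otimes L_y
$$
is $\kappa$.
\end{prop}

\begin{proof}
Compute $V$ by the resolution \eqref{resY}. By Lemma \ref{key} the operator $dx\wedge$ vanishes on global sections. So a cocycle $s$ of \eqref{sum} of degree $j$, with $p=r-j$, defines an element $\tilde s\in\Fil^{r-j}V$ lifting its class in $\gr_\Fil V$.

To find $\tilde s$, expand $s$ at $y$ in the coordinates $w_v$ as $s=\sum_{i\ge0}s^{(i)}$, where $s^{(i)}$ has degree $i$. In these coordinates the completed local complex is the completion of the complex $B$ from Section 3. The term $s^{(i)}$ has weight $i-p$. The differential preserves weights, so each $s^{(i)}$ is a cocycle, and its class lies in $H^{2(j+i)}(X_y,\C)\otimes\ext^rN_y\otimes L_y$.

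The term $s^{(0)}$ is the value of $s$ at $y$. Thus $\tilde s\in\m^jV$, and its leading term is $\kappa(s)$. Since $\kappa$ is an isomorphism in each degree, both claims follow.
\end{proof}

It remains to prove part (iii) of Theorem \ref{main}. The toric boundary of $C_\rho$ is the reduced divisor $\prod q_\alpha=0$. Hence $\Omega^r$ is the relative dualising sheaf of $\pi$, and the Serre pairings on the smooth fibres tend to the Serre pairing on $Y$.

Let $\cK'=(\Omega^\bullet\otimes L^{-1},\,-dx\wedge)$ and $V'=\HH^r(Y,\cK')$. The wedge product is a morphism of complexes $\cK\otimes\cK'\to\Omega^r[-r]$. Together with the trace it gives a pairing $V\times V'\to\C$. On $\gr_\Fil$ this pairing induces the Serre pairing, up to signs depending on the degree.

The cohomology sheaves of $\cK$ and $\cK'$ are supported at the special points. So the pairing factors through the cup products in local cohomology at these points, which are bilinear over the local rings. After a choice of generators of $V$ and $V'$ it therefore has the form
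$$
(f,f')\mapsto\sum_y\ell_y(ff'),
$$
where $\ell_y$ is a linear functional on $H^*(X_y,\C)$.

Take $s\in H^j(Y,\Omega^{r-j}\otimes L)$ and $s'\in H^{r-j}(Y,\Omega^j\otimes L^{-1})$. By Proposition \ref{restr} their lifts lie in $\m^jV$ and $\m^{r-j}V'$. The leading terms are $\kappa(s)$ and $\pm\kappa(s')$, the sign coming from the change of sign of $dx$. As $\m^{r+1}=0$, only the leading terms contribute, and
$$
\langle s,s'\rangle=\pm\sum_yc_y\int_{X_y}\kappa(s)\kappa(s').
$$
The constants $c_y$ are non-zero, because the Serre pairing is perfect. The rescaling of $\kappa$ in Section 4 changes this formula only by signs and a common factor. This completes the proof of Theorem \ref{main}.

\section{Application: Todd genus and the symmetric group}

By Section 4, for small $q$ we have
$$
\dim H^j(\Theta_k^{n-k},\Omega^{r-j}\otimes L)=\sum_{\codim F=k}b_{2j}(X_F),
$$
and all the other twisted Dolbeault groups vanish. By the Riemann--Roch theorem, twisting by $L$ does not change Euler characteristics. The numbers $b_{2j}(X_F)$ are the coefficients of the $h$-polynomial of $F$, so
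$$
Td_{s,t}(\Theta_k^{n-k})=\sum_{\codim F=k}h_F(s,t).
$$
The cases $(s,t)=(0,-1)$ and $k=0$ give the two formulas for theta divisors in \eqref{BV}. This numerical identity can also be derived from the generating functions in \cite{BV}. The isomorphism allows us to replace the dimensions by characters.

\begin{proof}[Proof of Theorem \ref{equiv}]
Take $k=0$, all $a_i$ equal, $\eta_0=1$ and $\eta_1=\dots=\eta_g=\eta$ with $\eta^g\ne1$. The group $S_g$ acts on $\cY$ and on $L$ by permuting the $z_i$ and the $q_{ij}$. It preserves $x$ and the unique special point $y$. It acts trivially on $L_y$, and by $\sgn$ on $\ext^nN_y=\ext^nM$.

The Zariski cotangent space of $Y$ at $y$ is the sum of the cotangent lines of the axes. The classes of the $w_v$ are the components of the ordinary differential of $x$ in this sum, so $S_g$ permutes them as it permutes the rays. Hence \eqref{OZ} is equivariant on the associated graded rings. Both filtrations in Proposition \ref{restr} are invariant, so
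$$
H^j(Y,\Omega^{n-j}\otimes L)\cong\sgn\otimes H^{2j}(X_\Pi^n,\C).
$$

Over the disc on which all $q_{ij}$ are equal, the bundles $R^j\pi_*(\Omega^{n-j}\otimes L)$ carry a fibrewise action of $S_g$. So the same isomorphism of representations holds on the nearby smooth fibres. By Poincar\'e duality on $X_\Pi^n$, this is the required formula with $\Omega^p\otimes L$ in place of $\Omega^p$.

The equivariant Euler characteristic is invariant under deformations, so we can move $\eta$ to $1$. Finally, the invariant period matrices form a convex domain. Those with singular $\Theta^n$ form a proper analytic subset of it, whose complement is connected. Hence the formula holds for all $\tau$ in the theorem.
\end{proof}

For example, let $n=p=2$. A transposition has the traces $-1,1,1$ on the groups $H^j(\Theta^2,\Omega^2)$, $j=0,1,2$. Their alternating sum is $-1$, which is its trace on $\sgn\otimes H^4(X_\Pi^2,\C)$.

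\section{Optimality and relation with complex cobordisms}

We show first that the condition on $L$ cannot be dropped.

\begin{prop}\label{sharp}
Let $k=0$ and let the character \eqref{char} be trivial on $E$. Then there is no isomorphism $H^n_{\lim}(\Theta^n,L)\cong H^*(X_\Pi^n,\C)$ with property (ii).
\end{prop}

\begin{proof}
If $L$ is trivial, the dimensions differ, since
$$
b_n(\Theta^n)=(n+1)!+\frac n{n+2}\binom{2n+2}{n+1}
$$
(see \cite{BV}). Otherwise $L$ comes from a non-trivial character of $M$. As $(\sum\omega_\alpha)^n\ne0$, it is enough to show that $T=\prod T_\alpha$ satisfies $(T-1)^n=0$.

Restrict the family to the disc $q_\alpha=q$, and form \eqref{GM} for the parameter $q$. Let $\delta$ be its connecting homomorphism on $\HH^n(Y,\Omega^\bullet\otimes L)$. The resolution \eqref{resY} gives a spectral sequence
$$
E_1^{j,i}=\bigoplus_{\dim\sigma=n-j}\HH^i(Y_\sigma,\Omega^\bullet\otimes L)
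$$
and a filtration $G^0\supset\dots\supset G^n$ of this space.

On each $Y_\sigma$ the sequence \eqref{GM} splits as a sequence of complexes. A splitting is given by any linear extension of $\sum_\alpha\varphi_{\alpha,\sigma}$ from $M_\sigma$ to $\Z^g$. So the connecting homomorphism vanishes on $E_1$, and $\delta(G^j)\subset G^{j+1}$.

Each $Y_\sigma$ is connected and $L$ is trivial on it. Hence the row $E_1^{\bullet,0}$ is the chain complex of the torus $M_\R/M$ with coefficients in a non-trivial rank one local system, and is acyclic. Thus $G^n=E_\infty^{n,0}=0$ and $\delta^n=0$.

The sheaf $\cH=R^n\pi_*(\Omega^\bullet\otimes L)$ on the disc is coherent, and $\cH/q\cH$ embeds in $\HH^n(Y,\Omega^\bullet\otimes L)$. So $\cH$ modulo torsion is a bundle with a logarithmic connection whose residue is a subquotient of $\delta$. The $n$-th power of this residue is zero, and therefore $(T-1)^n=0$.
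\end{proof}

We turn to Theorem \ref{cob}. Let $s_n$ be the Chern number given by the sum of the $n$-th powers of the Chern roots. By the theorem of Milnor and Novikov (see \cite{Stong}), any classes of complex dimensions $n=1,2,\dots$ with $s_n\ne0$ are polynomial generators of $\Omega_U\otimes\Q$.

\begin{prop}\label{milnor}
We have
$$
s_n(\Theta^n)=-(n+1)!,\qquad s_n(X_\Pi^n)=(-1)^{n-1}\binom{2n}n.
$$
\end{prop}

\begin{proof}
The stable tangent bundle of $\Theta^n$ is the negative of its normal bundle, whose degree is $(n+1)!$. This gives the first formula.

For the toric variety we have $s_n=\sum_SD_S^n$. Let $|S|=l$, so that $D_S=X_\Pi^{l-1}\times X_\Pi^{n-l}$. Choose $i\in S$ and $j\notin S$. A divisor $D_{S'}$ meets $D_S$ only if $S'$ is comparable with $S$, so the restriction of \eqref{omega} to $D_S$ gives
$$
D_S|_{D_S}=-\sum_{i\in S'\subsetneq S}D_{S'}-\sum_{S\subsetneq S',\ j\notin S'}D_{S'}.
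$$
The two sums are the pull-backs of the hyperplane classes under the standard birational morphisms of the two factors onto $\C P^{l-1}$ and $\C P^{n-l}$. Hence $D_S^n=(-1)^{n-1}\binom{n-1}{l-1}$, and by the Vandermonde identity
$$
s_n(X_\Pi^n)=(-1)^{n-1}\sum_{l=1}^n\binom{n+1}l\binom{n-1}{l-1}=(-1)^{n-1}\binom{2n}n.\qedhere
$$
\end{proof}

For $n=3$ this gives the value $20$, noted in \cite{BV26}.

\begin{proof}[Proof of Theorem \ref{cob}]
Put $\gamma_n=[X_\Pi^n]-(-1)^n[\Theta^n]$. By Proposition \ref{milnor},
$$
s_n(\gamma_n)=(-1)^n\Big((n+1)!-\binom{2n}n\Big).
$$
The two terms are equal for $n=2$. In passing from $n$ to $n+1$ the first is multiplied by $n+2$ and the second by less than $4$. So $s_n(\gamma_n)\ne0$ for $n\ge3$, and
$$
\Omega_U\otimes\Q=\Q\big[[\Theta^1],[\Theta^2],\gamma_3,\gamma_4,\dots\big].
$$
By \eqref{BV} the genus $Td_{s,t}$ vanishes on all $\gamma_n$. Its values on $[\Theta^1]$ and $[\Theta^2]$ are $s+t$ and $s^2+4st+t^2$, which are algebraically independent. Hence its kernel is generated by $\gamma_3,\gamma_4,\dots$. In particular $\gamma_1=\gamma_2=0$, and the last claim of the theorem follows.
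\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} M. Abouzaid, D. Auroux and L. Katzarkov, {\it Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces.} Publ. Math. IH\'ES {\bf 123} (2016), 199--282.

\bibitem{AN} V. Alexeev and I. Nakamura, {\it On Mumford's construction of degenerating abelian varieties.} Tohoku Math. J. {\bf 51} (1999), 399--420.

\bibitem{AM} A. Andreotti and A.L. Mayer, {\it On period relations for abelian integrals on algebraic curves.} Ann. Scuola Norm. Sup. Pisa {\bf 21} (1967), 189--238.

\bibitem{ACLL} H. Azam, C. Cannizzo, H. Lee and C.-C.M. Liu, {\it Global SYZ mirror symmetry and homological mirror symmetry for principally polarized abelian varieties.} arXiv:2503.20948.

\bibitem{BS} C. B\u anic\u a and O. St\u an\u a\c sil\u a, {\it Algebraic Methods in the Global Theory of Complex Spaces.} Wiley, 1976.

\bibitem{Bat} V.V. Batyrev, {\it Quantum cohomology rings of toric manifolds.} Ast\'erisque {\bf 218} (1993), 9--34.

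\bibitem{BV} V.M. Buchstaber and A.P. Veselov, {\it Theta divisors and permutohedra.} arXiv:2211.16042.

\bibitem{BV26} V.M. Buchstaber and A.P. Veselov, {\it Algebraic topology of the Lagrange inversion.} arXiv:2601.06814.

\bibitem{Can} C. Cannizzo, {\it Categorical mirror symmetry on cohomology for a complex genus 2 curve.} Adv. Math. {\bf 375} (2020), 107392.

\bibitem{Dan} V.I. Danilov, {\it The geometry of toric varieties.} Russian Math. Surveys {\bf 33}:2 (1978), 97--154.

\bibitem{Del70} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers.} Lecture Notes in Math. {\bf 163}, Springer, 1970.

\bibitem{Del71} P. Deligne, {\it Th\'eorie de Hodge, II.} Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{IKMZ} I. Itenberg, L. Katzarkov, G. Mikhalkin and I. Zharkov, {\it Tropical homology.} Math. Ann. {\bf 374} (2019), 963--1006.

\bibitem{KO} N.M. Katz and T. Oda, {\it On the differentiation of de Rham cohomology classes with respect to parameters.} J. Math. Kyoto Univ. {\bf 8} (1968), 199--213.

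\bibitem{Kuw} H. Kuwata, {\it Products of Chern classes and Chern numbers on the permutohedral variety.} arXiv:2510.21528.

\bibitem{LS} B. Lawrence and W. Sawin, {\it The Shafarevich conjecture for hypersurfaces in abelian varieties.} arXiv:2004.09046.

\bibitem{Mum} D. Mumford, {\it An analytic construction of degenerating abelian varieties over complete rings.} Compositio Math. {\bf 24} (1972), 239--272.

\bibitem{Oda} T. Oda, {\it Convex Bodies and Algebraic Geometry.} Springer, 1988.

\bibitem{Sch} W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping.} Invent. Math. {\bf 22} (1973), 211--319.

\bibitem{Sta} A. Stapledon, {\it Equivariant Ehrhart theory.} Adv. Math. {\bf 226} (2011), 3622--3654.

\bibitem{Ste} J. Steenbrink, {\it Limits of Hodge structures.} Invent. Math. {\bf 31} (1976), 229--257.

\bibitem{Stong} R.E. Stong, {\it Notes on Cobordism Theory.} Princeton University Press, 1968.

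\end{thebibliography}

\end{document}
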